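\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

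\title{Sharp Gaussian bounds for parabolic SPDEs\\ with H\"older continuous noise coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the fundamental solution of a linear parabolic SPDE with gradient noise, and bound it on both sides by Gaussian kernels whose variances are deterministic and arbitrarily close to the optimal ones. The coefficients are random, measurable in time and H\"older continuous in space, with no decay at infinity. In non-divergence form we need $\ba\in C^{\alpha}$ and $\sigma\in C^{\beta}$ with $\alpha+\beta>1$, and we show that this threshold cannot be lowered. In Zakai form any positive exponents suffice. The previous result, due to Pascucci and Pesce, requires $\sigma\in C^{3+\alpha}$ with decaying derivatives and gives random variances. The proof replaces the stochastic flow by a discrete Duhamel formula.
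\end{abstract}

\section{Introduction}

When a diffusion is observed only through a second, noisy process, its unnormalized conditional density solves a linear stochastic partial differential equation (SPDE), the Zakai equation. If the two processes have correlated noises, the stochastic term contains the gradient of the unknown. The fundamental solution of this equation plays the role of a transition density. We show that it satisfies two-sided Gaussian bounds under hypotheses of the same kind as in the deterministic theory: coercivity and H\"older continuity in space.

We work on a complete probability space $(\Omega,\F,P)$ with a complete filtration $(\F_t)_{t\ge0}$, which can be taken right-continuous without loss of generality. The $W^k$ are $d_1\in\N\cup\{\infty\}$ independent $(\F_t)$-Wiener processes. Summing over repeated indices, we study
\begin{equation}\label{SPDE}
du_t=\bL_tu_t\,dt+\bG^k_tu_t\,dW^k_t\qquad\text{on }[0,T]\times\R^d,
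\end{equation}
either in \emph{non-divergence form}
\begin{equation}\tag{N}
\bL u=\tfrac12\ba^{ij}\p_{ij}u+\bb^i\p_iu+\bc u,\qquad \bG^ku=\sigma^{ik}\p_iu+\nu^ku,
\end{equation}
or in \emph{Zakai form}
\begin{equation}\tag{Z}
\bL u=\tfrac12\p_{ij}(\ba^{ij}u)+\p_i(\bb^iu)+\bc u,\qquad \bG^ku=\p_i(\sigma^{ik}u)+\nu^ku.
\end{equation}
The coefficients are predictable random fields and $\ba$ is symmetric.

The Cauchy problem for \eqref{SPDE} is well understood in spaces of Bessel potentials (Krylov \cite{K99}) and in H\"older spaces (Du and Liu \cite{DL}; see \cite{Du} for domains). Sobolev regularity of filtering densities with Lipschitz coefficients is proved in \cite{K09}. Less is known about the fundamental solution. Sowers \cite{So} obtained its short-time asymptotics for smooth coefficients. The result closest to ours is that of Pascucci and Pesce \cite[Theorem 2.5]{PP}. They consider (N) with $\nu=0$, $d_1<\infty$, $\ba,\bb,\bc\in C^\alpha$ and $\sigma\in C^{3+\alpha}$, and they assume that the first three derivatives of $\sigma$ decay polynomially. They remove the noise by a stochastic flow of diffeomorphisms and apply the parametrix method pathwise. This gives two-sided Gaussian bounds whose variances and prefactors are random variables, known only to be finite. They ask how far the decay condition can be relaxed and whether explicit estimates are possible. The flow method was later extended to kinetic equations \cite{PP2,PP3}, again for smooth noise that flattens at infinity. It also underlies the H\"older regularity theorem of Agresti, Sauerbrey and Veraar \cite{ASV} for divergence form equations on the torus, with measurable $\ba$ and $\sigma\in C^{3+\delta}$.

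Our main result, Theorem \ref{main}, improves \cite[Theorem 2.5]{PP} in four respects and contains it as a special case (Corollary \ref{cor}).
\begin{itemize}
\item \emph{Regularity.} For (N) it is enough that $\sigma\in C^\beta$ with $\alpha+\beta>1$, and $\beta>1$ gives a classical fundamental solution. Neither threshold can be lowered. For (Z), any $\alpha,\beta>0$ suffice. In particular, the noise need not generate a flow.
\item \emph{Decay.} None is needed. The bounds then contain a factor that depends on the pole, and such a factor is unavoidable. It becomes independent of the pole under a decay condition that involves no derivatives.
\item \emph{Variances.} They are deterministic, and arbitrarily close to the ellipticity constants of $\ba-\sigma\sigma^*$.
\item \emph{Moments.} The only random constant is an exponential rate with finite moments of all orders. Moreover, all moments of the fundamental solution satisfy Gaussian upper bounds.
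\end{itemize}

The proof has two parts. As explained in \cite[Section 2.1]{PP}, the Duhamel formula for \eqref{SPDE} involves an anticipating stochastic integral. In the first part we avoid it by comparing the equation with the one frozen at the pole, on one dyadic time interval after another. The resulting finite sum has only adapted terms, and each is estimated by Krylov's $L^p$ theory. Comparison across dyadic scales is a classical device going back to Campanato; see \cite{DL} for SPDEs and \cite{DKL} for deterministic fundamental solutions. The second part is pathwise. We iterate the Chapman--Kolmogorov identity, using exponential weights in the spirit of Davies \cite{Da} for the upper bound and Aronson's chain of balls (see \cite{FS,PP}) for the lower bound. The additional ingredient is Lemma \ref{path}, which controls the noise along all discrete paths at once.

We do not treat the borderline case $\alpha+\beta=1$, second derivatives for $\beta=1$, or coefficients that are only measurable in space. We also do not claim that the growth of our bounds with respect to the pole is optimal.

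Section \ref{sec2} contains the statements. The dyadic comparison is carried out in Section \ref{sec3} and is used in Section \ref{sec4} to construct the fundamental solution. Section \ref{sec5} proves the Gaussian bounds and gives the counterexamples.

\section{Assumptions and main results}\label{sec2}

We use the following notation.
\begin{itemize}
\item $\jp{x}=(1+|x|^2)^{1/2}$, so that $\jp{x}\le\jp{y}(1+|x-y|)$.
\item $|\cdot|_\alpha$ is the norm of the space $C^\alpha(\R^d)$ of bounded H\"older functions, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. In the index $k$ we always use the $\ell^2$ norm.
\item $H^\gamma_p=(1-\Delta)^{-\gamma/2}L^p(\R^d)$, and $\HH^\gamma_p=\HH^\gamma_p(s,t)$ is the space of predictable processes in $L^p((s,t)\times\Omega;H^\gamma_p)$.
\item $\NN_Q$ is the centered Gaussian density with covariance matrix $Q$, and $\Gamma^\mu(t,x)=\NN_{\mu tI_d}(x)$.
\end{itemize}

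In the next assumptions $\lambda,\Lambda,K$ are positive constants, and the inequalities hold for all $(t,x,\omega)$.

\begin{assumption}[\bf Coercivity]\label{A1}
The matrix $\bA=\ba-\sigma\sigma^*$ satisfies $\lambda I_d\le\bA_t(x)\le\Lambda I_d$.
\end{assumption}

\begin{assumption}[\bf Regularity]\label{A2}
We have $|\ba_t|_\alpha+|\bb_t|_\alpha+|\bc_t|_\alpha+|\sigma_t|_\beta+|\nu_t|_\beta\le K$, where $\alpha\in(0,1)$ and one of the following cases occurs:
\[
\begin{array}{c|c|c|c}
\text{form}&\text{range of }\beta&m&\text{admissible }\gamma\\ \hline
\mathrm{(N)}&1<\beta<2&2&2<\gamma<2+\min\{\alpha,\beta-1\}\\
\mathrm{(N)}&1-\alpha<\beta<1&1&2-\alpha<\gamma<1+\beta\\
\mathrm{(Z)}&0<\beta<1&0&0<\gamma<\min\{\alpha,\beta\}
\end{array}
\]
\end{assumption}

The last two columns define the integer $m$ and the \emph{admissible} exponents $\gamma$. We recall the multiplier inequality \cite[Lemma 5.2]{K99}
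\begin{equation}\label{mult}
\|fu\|_{H^s_p}\le C|f|_{\varsigma}\|u\|_{H^s_p},\qquad |s|<\varsigma.
\end{equation}
It shows that $\bL_t:H^\gamma_p\to H^{\gamma-2}_p$ and $\bG_t:H^\gamma_p\to H^{\gamma-1}_p$ are bounded for admissible $\gamma$. A \emph{solution in $\HH^\gamma_p$} is an element of this space that satisfies the integral form of \eqref{SPDE} in the sense of distributions. If $m=2$ and $p$ is large, the equation then holds at each point $x$, by Sobolev embedding.

\begin{definition}\label{def}
A fundamental solution of \eqref{SPDE} is a random field $\Gam(t,x;\tau,\xi)$, $0\le\tau<t\le T$, $x,\xi\in\R^d$, that is jointly continuous together with its $x$-derivatives up to order $m$ and has the following properties.
\begin{itemize}
\item[i)] For every $(\tau,\xi)$ and $t_0\in(\tau,T)$, $\Gam(\cdot,\cdot;\tau,\xi)$ is a solution in $\HH^\gamma_p(t_0,T)$, for some admissible $\gamma$ and all large $p$.
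\item[ii)] Almost surely, for every $(\tau,\xi)$ and every continuous $\varphi$ such that $e^{-c|y|^2}\varphi(y)$ is bounded for all $c>0$,
\[
\lim_{(t,x)\to(\tau,\xi),\ t>\tau}\ \int_{\R^d}\Gam(t,x;\tau,y)\varphi(y)\,dy=\varphi(\xi).
\]
\end{itemize}
\end{definition}

The next condition is needed only for bounds that are uniform in the pole. It is implied by \cite[Assumption 2.4]{PP}.

\begin{assumption}[\bf Flatness at infinity]\label{A3}
For some $\eps_0\in(0,1]$,
\[
|\sigma_t(x)-\sigma_t(y)|+|\nu_t(x)|\le K\jp{x}^{-\eps_0}\qquad\text{whenever }|x-y|\le1.
\]
\end{assumption}

Our Gaussian kernels are centered by means of the jointly continuous version of
\[
J_{\tau,t}(\xi)=\int_\tau^t\sigma^k_s(\xi)\,dW^k_s.
\]
By \emph{the data} we mean $d,T,\alpha,\beta,\lambda,\Lambda,K$, together with $\eps_0$ when Assumption \ref{A3} is made.

\begin{theorem}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, equation \eqref{SPDE} has a fundamental solution $\Gam$ with the following properties.
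\begin{itemize}
\item[i)] Let $0<\lambda'<\lambda$, $\Lambda'>\Lambda$ and $\delta>0$. There are a constant $C$ and a random variable $\Theta\ge0$, with $\|\Theta\|_p<\infty$ for all $p<\infty$, such that almost surely
\begin{gather}
C^{-1}e^{-\Theta\jp{\xi}^\delta(t-\tau)}\,\Gamma^{\lambda'}(t-\tau,z)\le\Gam(t,x;\tau,\xi)\le Ce^{\Theta\jp{\xi}^\delta(t-\tau)}\,\Gamma^{\Lambda'}(t-\tau,z),\label{two}\\
|\nabla_x^j\Gam(t,x;\tau,\xi)|\le\frac{Ce^{\Theta\jp{\xi}^\delta(t-\tau)}}{(t-\tau)^{j/2}}\,\Gamma^{\Lambda'}(t-\tau,z),\qquad 0\le j\le m,\label{der}
\end{gather}
for all $0\le\tau<t\le T$ and $x,\xi\in\R^d$, where $z=x-\xi+J_{\tau,t}(\xi)$.
\item[ii)] If Assumption \ref{A3} also holds, then i) is true with $\delta=0$.
\item[iii)] For every $p<\infty$ there are constants $C,\mu$ such that
\begin{equation}\label{mom}
\|\nabla^j_x\Gam(t,x;\tau,\xi)\|_p\le C(t-\tau)^{-j/2}\,\Gamma^{\mu}(t-\tau,x-\xi),\qquad0\le j\le m.
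\end{equation}
\end{itemize}
The constants and the bounds on $\|\Theta\|_p$ depend only on the data and on $\lambda',\Lambda',\delta,p$.
\end{theorem}

The proof is completed in Section \ref{sec52}. The field $\Gam$ is the integral kernel of the Cauchy problem (Lemma \ref{rep}), and this determines it uniquely. In \cite{PP} the constants in the assumptions may be random. The following corollary covers that case.

\begin{corollary}\label{cor}
Let Assumptions \ref{A1} and \ref{A2} hold almost surely, with positive finite random variables $\lambda,\Lambda,K$. Then a fundamental solution exists, property i) of Definition \ref{def} being understood up to a localizing sequence of stopping times. For each $\delta>0$ it satisfies \eqref{two} and \eqref{der} with positive finite random variables $C,\Theta,\lambda',\Lambda'$. If Assumption \ref{A3} holds with a random $K$, one can take $\delta=0$.

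Under the hypotheses of \cite[Theorem 2.5]{PP} one can moreover replace $z$ by $X_{\tau,t}^{-1}(x)-\xi$, where $X$ is the flow of $dX_t=-\sigma^k_t(X_t)dW^k_t$.
\end{corollary}

\subsection{The frozen equation and sharpness}\label{sec21}

Fix $\xi\in\R^d$. For both (N) and (Z), the equation frozen at $\xi$ is
\begin{equation}\label{frozen}
du_t=\tfrac12\ba^{ij}_t(\xi)\p_{ij}u_t\,dt+\sigma^{ik}_t(\xi)\p_iu_t\,dW^k_t.
\end{equation}
By It\^o's formula, its solution with $\F_s$-measurable value $\varphi$ at time $s$ is
\begin{equation}\label{param}
S^\xi_{s,t}\varphi(x)=\int_{\R^d}\NN_{Q}\big(x-y+J_{s,t}(\xi)\big)\varphi(y)\,dy,\qquad Q=\int_s^t\bA_{s'}(\xi)\,ds'.
\end{equation}
This is our parametrix. The choices $\bA=\lambda I_d$ and $\bA=\Lambda I_d$ show that \eqref{two} cannot hold in general with $\lambda'>\lambda$ or with $\Lambda'<\Lambda$. The next result, proved in Section \ref{sec54}, concerns the other features of Theorem \ref{main}.

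\begin{proposition}\label{sharp}
Consider the form (N) with $d=d_1=1$, $T=1/4$ and $\bc=\nu=0$.
\begin{itemize}
\item[i)] There are deterministic coefficients, bounded together with all their $x$-derivatives, such that $\bA\equiv1$ and $\sup_{x,\xi}\Gam(T,x;0,\xi)=\infty$ almost surely. Hence, without a condition at infinity, there is no Gaussian upper bound uniform in the pole, whatever the centering and even with random constants.
\item[ii)] Let $\alpha,\beta\in(0,1)$. There is a sequence of equations, with coefficients smooth in $x$, that satisfy the inequalities in Assumptions \ref{A1} and \ref{A2} with fixed $\lambda,\Lambda,K$, and along which neither \eqref{der} nor \eqref{mom} holds uniformly for $j=2$. If $\alpha+\beta<1$, neither holds uniformly for $j=0$.
\end{itemize}
In ii), ``uniformly'' means with fixed constants, $\delta=1$, and $\Theta$ bounded in probability.
\end{proposition}

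\section{Dyadic comparison with the parametrix}\label{sec3}

A parabolic dilation does not change $\lambda$ and $\Lambda$, so in the proof of Theorem \ref{main} we assume $T=1$. We fix $\gamma$ and $\vartheta>0$, depending only on $\alpha,\beta$, such that $\gamma>m+4\vartheta$ and both $\gamma$ and $\gamma'=\gamma+4\vartheta$ are admissible. The exponent $p>2+d/\vartheta$ is arbitrary. Thus $H^\gamma_p\subset C^{m+\vartheta}$.

Constants $C$ depend on the data and on $p$. The letter $\kappa$ denotes a positive exponent that depends only on $\alpha,\beta$, and in particular \emph{not on $p$}. We decrease it finitely many times.

\subsection{Preliminary $L^p$ estimates}

\begin{theorem}\label{Lp}
Let $\varsigma\in\{\gamma,\gamma'\}$, $0\le s<t\le1$, $\varphi\in L^p(\Omega,\F_s;H^\varsigma_p)$, $f\in\HH^{\varsigma-2}_p(s,t)$ and $g\in\HH^{\varsigma-1}_p(s,t)$. The problem
\[
du=(\bL u+f)\,dt+(\bG^ku+g^k)\,dW^k,\qquad u_s=\varphi,
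\]
has a unique solution in $\HH^\varsigma_p(s,t)$, and
\begin{equation}\label{apriori}
\|u\|_{\HH^\varsigma_p}+\|u\|_{L^p(\Omega;C^\vartheta([s,t];H_p^{\varsigma-4\vartheta}))}\le C\big(\|\varphi\|_{L^p(\Omega;H^\varsigma_p)}+\|f\|_{\HH^{\varsigma-2}_p}+\|g\|_{\HH^{\varsigma-1}_p}\big).
\end{equation}
If $f=g=0$ and $\varphi$ is a non-negative Schwartz function, then $u\ge0$.
\end{theorem}

\begin{proof}
For (N), solvability and \eqref{apriori} are Theorems 5.1 and 7.2 of \cite{K99}. For \eqref{frozen}, those results hold for every real $\varsigma$.

For (Z) we use the usual localization. The coefficients $\theta\ba+(1-\theta)\lambda I_d$, $\theta\bb,\theta\bc,\theta\sigma,\theta\nu$ are coercive with constant $\lambda$ for $\theta\in[0,1]$. By the method of continuity it is therefore enough to prove \eqref{apriori} for a given solution. Let $(\chi_l)$ be a smooth partition of unity made of lattice translates of one function, with $\chi_l$ supported in a ball $B(x_l,\rho)$. Let $\bar\chi_l=\bar\chi((\cdot-x_l)/\rho)$, where $\bar\chi\in C_c^\infty$ equals one on the unit ball. Then $v=\chi_lu$ solves the equation frozen at $x_l$ with free terms
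\[
\tfrac12\p_{ij}\big(\bar\chi_l(\ba^{ij}-\ba^{ij}(x_l))v\big)+\chi_lf+f_l,\qquad \p_i\big(\bar\chi_l(\sigma^{ik}-\sigma^{ik}(x_l))v\big)+\chi_lg^k+g^k_l.
\]
Here $f_l=\chi_l\bL u-\frac12\p_{ij}(\ba^{ij}v)$ and $g^k_l=\chi_l\bG^ku-\p_i(\sigma^{ik}v)$. The Leibniz rule gives
\[
\|f_l\|_{H^{-1}_p}+\|g_l\|_{L^p}\le C_\rho\|\bar\chi_lu\|_{L^p},
\]
and these norms dominate those of $H^{\varsigma-2}_p$ and $H^{\varsigma-1}_p$, because $\varsigma<1$. For $\varsigma<\alpha'<\alpha\wedge\beta$, the $C^{\alpha'}$ norms of $\bar\chi_l(\ba-\ba(x_l))$ and $\bar\chi_l(\sigma-\sigma(x_l))$ are $O(\rho^{\alpha\wedge\beta-\alpha'})$. By \eqref{mult}, for a fixed small $\rho$ the corresponding terms can be absorbed in the estimate for $v$. We now sum the $p$-th powers over $l$, using $\sum_l\|\chi_lF\|^p_{H^n_p}\asymp\|F\|^p_{H^n_p}$ for $n\in\R$ \cite[Theorem 2.4.7]{Tr}. If $\mathcal D$ denotes the bracket in \eqref{apriori}, we get, for $t'\le t$,
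\[
\|u\|^p_{\HH^\varsigma_p(s,t')}+E\|u_{t'}\|^p_{L^p}\le C\mathcal D^p+C\int_s^{t'}E\|u_{s'}\|^p_{L^p}\,ds'.
\]
Gronwall's lemma bounds the first term of \eqref{apriori}, and \cite[Theorem 7.2]{K99} then bounds the second.

For the last assertion, mollify the coefficients in $x$. Coercivity is preserved, by Jensen's inequality. The mollified equation can be written in the form (N), and its solution is non-negative by the maximum principle \cite[Theorem 5.12]{K99}. The coefficients converge in all lower H\"older norms, so the solutions converge to $u$ by \eqref{mult} and \eqref{apriori}.
\end{proof}

We write $S_{s,t}\varphi$ for the value at time $t$ of the solution with $f=g=0$. By uniqueness, $S_{s,t}$ commutes with multiplication by indicators of events in $\F_s$. Set
\[
w(x)=e^{\jp{x}},\qquad[\varphi]_q=\|w^q\varphi\|_{L^p(\Omega;H^\gamma_p)}.
\]
A tilde refers to a second equation of the same form that satisfies Assumptions \ref{A1} and \ref{A2}.

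\begin{lemma}\label{unit}
Let $|q|\le2$ and $u_t=S_{0,t}\varphi$ for $0\le t\le t_1\le1$. Then
\begin{equation}\label{unit1}
\|w^qu\|_{\HH^\gamma_p}+\|tw^qu\|_{\HH^{\gamma'}_p}+\|tw^qu\|_{L^p(\Omega;C^\vartheta([0,t_1];H^\gamma_p))}\le C[\varphi]_q.
\end{equation}
Moreover,
\begin{equation}\label{unit2}
t\,[(S_{0,t}-\tilde S_{0,t})\varphi]_1\le C\mathfrak d^\kappa[\varphi]_2,
\end{equation}
where $\mathfrak d=\sup_{t,x,\omega}w^{-1}\big(|\ba-\tilde\ba|+|\bb-\tilde\bb|+|\bc-\tilde\bc|+|\sigma-\tilde\sigma|+|\nu-\tilde\nu|\big)$.
\end{lemma}

\begin{proof}
The operators $w^q\bL w^{-q}$ and $w^q\bG w^{-q}$ have the same form and the same $\ba,\sigma$ as $\bL,\bG$, and they satisfy Assumption \ref{A2} with a larger $K$. By uniqueness, $w^qu$ is the solution of this conjugated equation. (For $q<0$ this extends $S$ to all data with $[\varphi]_q<\infty$.) Theorem \ref{Lp} now bounds the first term in \eqref{unit1}. The process $tw^qu$ solves the conjugated equation with zero initial value and $f=w^qu\in\HH_p^{\gamma'-2}$. Theorem \ref{Lp} with $\varsigma=\gamma'$ bounds the other two terms.

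Choose $\alpha'<\alpha$ and $\beta'<\beta$ for which $\gamma,\gamma'$ remain admissible. By interpolation, $|w^{-1}(\ba-\tilde\ba)|_{\alpha'}$ and $|w^{-1}(\sigma-\tilde\sigma)|_{\beta'}$ are at most $C\mathfrak d^\kappa$, and similarly for the other coefficients. Hence \eqref{mult} gives
\[
\|w(\bL-\tilde\bL)F\|_{H_p^{\varsigma-2}}+\|w(\bG-\tilde\bG)F\|_{H_p^{\varsigma-1}}\le C\mathfrak d^\kappa\|w^2F\|_{H^\varsigma_p},\qquad\varsigma\in\{\gamma,\gamma'\}.
\]
The difference $v=u-\tilde u$ starts from zero and has free terms $f=(\bL-\tilde\bL)\tilde u$ and $g=(\bG-\tilde\bG)\tilde u$. By \eqref{unit1} for $\tilde u$ with $q=2$, we get $\|wv\|_{\HH^\gamma_p}\le C\mathfrak d^\kappa[\varphi]_2$. Finally, $twv$ solves the conjugated equation with free terms $wv+twf$ and $twg$. Applying \eqref{apriori} to it with $\varsigma=\gamma'$ gives \eqref{unit2}.
\end{proof}

In particular, $S_{s,t}$ is bounded for the norm of $L^p(\Omega;H^\gamma_p)$, and $S_{s',t}S_{s,s'}=S_{s,t}$.

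\subsection{A discrete Duhamel principle}

For $0<r\le1$ we measure a function at scale $r$ around $\xi$ by
\[
\|\varphi\|_{r,\xi}=[D_{r,\xi}\varphi]_1,\qquad D_{r,\xi}\varphi(y)=r^d\varphi(\xi+ry).
\]
Sobolev embedding gives
\begin{equation}\label{point}
\|\nabla^j\varphi(x)\|_p\le Cr^{-d-j}e^{-|x-\xi|/r}\|\varphi\|_{r,\xi},\qquad j\le m.
\end{equation}
For $r\le r'\le2r$ and $|\xi-\xi'|\le r$ we also have
\begin{equation}\label{comp}
\|\varphi\|_{r',\xi'}\le C\|\varphi\|_{r,\xi},\qquad[D_{r,\xi}\varphi]_2\le C\|\varphi\|_{r/2,\xi},
\end{equation}
because the quotients of the weights involved are bounded together with all their derivatives.

The substitution $(t,x)\mapsto(s+r^2t,\xi+rx)$, with the corresponding rescaling of $W$, turns the coefficients into $\ba,r\bb,r^2\bc,\sigma,r\nu$. It preserves Assumptions \ref{A1} and \ref{A2}. Let $\mathfrak d_r$ be the quantity $\mathfrak d$ of Lemma \ref{unit} for two equations rescaled in this way. For $r^2/4\le t-s\le r^2$ and $\F_s$-measurable $\varphi$, we have
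\begin{align}
\|S_{s,t}\varphi\|_{r,\xi}&\le C\|\varphi\|_{r,\xi},\label{S1}\\
\|(S_{s,t}-\tilde S_{s,t})\varphi\|_{r,\xi}&\le C\mathfrak d_r^\kappa\|\varphi\|_{r/2,\xi},\label{S2}\\
\|S^\xi_{s,t}\varphi\|_{r,\xi}&\le C\|\varphi\|_{\rho,\xi}\qquad\text{for all }0<\rho\le r/2.\label{S3}
\end{align}
The first two estimates follow from Lemma \ref{unit} and \eqref{comp}. For the third we may assume $r=1$ and $\xi=0$. Writing $J=J_{s,t}(0)$, formula \eqref{param} and H\"older's inequality give
\[
\|wS^0_{s,t}\varphi\|_{H^\gamma_p}\le Ce^{|J|}\int e^{|y|}|\varphi(y)|\,dy=Ce^{|J|}\int e^{\rho|y|}|D_{\rho,0}\varphi(y)|\,dy\le Ce^{|J|}\|wD_{\rho,0}\varphi\|_{L^p}.
\]
Since $\sigma$ is bounded, $E[e^{p|J|}\mid\F_s]\le C$, and \eqref{S3} follows.

The constant in \eqref{S3} does not depend on $r/\rho$. We now transfer this property to $S$.

\begin{proposition}\label{key}
Let $0<\rho\le r/2$, $r\le1$ and $r^2/2\le t-s\le r^2$. For $\F_s$-measurable $\varphi$,
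\[
\|S_{s,t}\varphi\|_{r,\xi}\le C\|\varphi\|_{\rho,\xi},\qquad\|(S_{s,t}-S^\xi_{s,t})\varphi\|_{r,\xi}\le Cr^\kappa\|\varphi\|_{\rho,\xi}.
\]
\end{proposition}

\begin{proof}
By \eqref{comp} we may assume $\rho=2^{-n}r$ with $n\ge1$. Set $r_k=2^{k-n}r$, $s_0=s$, and $s_k=s+4^{k-n}(t-s)$ for $1\le k\le n$. Then $r_k^2/4\le s_k-s_j\le r_k^2$ whenever $j<k$. Let $u_k=S_{s,s_k}\varphi$ and $N_k=\|u_k\|_{r_k,\xi}$, which is finite by \eqref{comp} and \eqref{S1}. Telescoping gives
\begin{equation}\label{duh}
u_k-S^\xi_{s,s_k}\varphi=\sum_{j=1}^kS^\xi_{s_j,s_k}\big(S_{s_{j-1},s_j}-S^\xi_{s_{j-1},s_j}\big)u_{j-1}.
\end{equation}
Every operator here acts on a function that is measurable at the initial time of that operator. For $\tilde S=S^\xi$ we have $\mathfrak d_r\le Cr^{\alpha\wedge\beta}$. So \eqref{S2} and \eqref{S3} yield
\begin{equation}\label{gron}
\|u_k-S^\xi_{s,s_k}\varphi\|_{r_k,\xi}\le C\sum_{j=1}^kr_j^\kappa N_{j-1},\qquad N_k\le CN_0+C\sum_{j=1}^kr_j^\kappa N_{j-1}.
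\end{equation}
Since $\sum_jr_j^\kappa\le Cr^\kappa$, the discrete Gronwall lemma gives $N_k\le CN_0$, uniformly in $n$. Inserting this in the first inequality of \eqref{gron} completes the proof.
\end{proof}

\section{Construction of the fundamental solution}\label{sec4}

\subsection{Existence and continuity}

Let $\Pi$ be the set of parameters $\pi=(\tau,t,\xi)$ with $0\le\tau<t\le1$ and $\xi\in\R^d$. In this section $r=\sqrt{t-\tau}$ and $J_\pi=J_{\tau,t}(\xi)$. For $0<\eta\le2^{-8}$, we say that $\pi'\in\Pi$ is \emph{$\eta$-close} to $\pi$ if
\[
|\tau-\tau'|\le\eta r^2,\qquad|t-t'|\le\eta r^2,\qquad|\xi-\xi'|\le\eta r.
\]
Put $\varphi_{\eps,\xi}=\NN_{\eps^2I_d}(\cdot-\xi)$ and $u^\eps_\pi=S_{\tau,t}\varphi_{\eps,\xi}$. The number $\|\varphi_{\eps,\xi}\|_{\eps,\xi}$ does not depend on $\eps$ or $\xi$. Also, $u^\eps_\pi$ does not depend on $p$: if $wu\in\HH^\gamma_p$, then $u\in\HH^\gamma_{p'}$ for $2\le p'\le p$, and uniqueness applies.

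\begin{lemma}\label{cont}
If $\pi'$ is $\eta$-close to $\pi$ and $\eps,\eps'\le\eta r$, then $\|u^\eps_\pi-u^{\eps'}_{\pi'}\|_{r,\xi}\le C\eta^\kappa$.
\end{lemma}

\begin{proof}
Let $u=S_{\tau,\cdot}\varphi_{\eps,\xi}$ and $u'=S_{\tau',\cdot}\varphi_{\eps',\xi'}$. Set $\rho=\eta^{1/4}r\le r/4$ and $s=\tau+\frac34\rho^2$. Both $s-\tau$ and $s-\tau'$ lie in $[\rho^2/2,\rho^2]$. By Proposition \ref{key} and \eqref{comp},
\[
\|u_s-u'_s\|_{\rho,\xi}\le C\rho^\kappa+\|S^\xi_{\tau,s}\varphi_{\eps,\xi}-S^{\xi'}_{\tau',s}\varphi_{\eps',\xi'}\|_{\rho,\xi}.
\]
The map $D_{\rho,\xi}$ sends the last two functions to Gaussian densities $\NN_Q(\cdot-v)$ and $\NN_{Q'}(\cdot-v')$. By \eqref{param}, the eigenvalues of $Q,Q'$ lie in $[\lambda/2,\Lambda+1]$, and $|Q-Q'|\le C(\eta^{1/2}+\eta^{\alpha\wedge\beta})$. The centers
\[
v=-J_{\tau,s}(\xi)/\rho,\qquad v'=(\xi'-\xi-J_{\tau',s}(\xi'))/\rho
\]
have bounded exponential moments, and Burkholder's inequality gives $\|v-v'\|_{2p}\le C(\eta^{1/4}+\eta^{\alpha\wedge\beta})$. Since
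\[
\|w(\NN_Q(\cdot-v)-\NN_{Q'}(\cdot-v'))\|_{H^\gamma_p}\le Ce^{|v|+|v'|}(|Q-Q'|+|v-v'|),
\]
we obtain $\|u_s-u'_s\|_{\rho,\xi}\le C\eta^\kappa$. As $t'-s\in[r^2/2,r^2]$, Proposition \ref{key} then gives $\|u_{t'}-u'_{t'}\|_{r,\xi}\le C\eta^\kappa$.

The same proposition gives $\|u_{\tau+r^2/2}\|_{r,\xi}\le C$. Restarting at time $\tau+r^2/2$ and using the rescaled form of \eqref{unit1}, we find $\|u_t-u_{t'}\|_{r,\xi}\le C\eta^\vartheta$.
\end{proof}

Taking $\pi'=\pi$, we see that $u^\eps_\pi$ converges in $\|\cdot\|_{r,\xi}$ as $\eps\to0$, uniformly in $\xi$. We denote the limit by $\Gam_\pi=\Gam(t,\cdot;\tau,\xi)$. It is non-negative and $\F_t$-measurable. For $\tau<s<t$, and for $\pi'$ $\eta$-close to $\pi$, it satisfies
\begin{gather}
\Gam(t,\cdot;\tau,\xi)=S_{s,t}\Gam(s,\cdot;\tau,\xi),\label{flow}\\
\|\Gam_\pi\|_{r,\xi}\le C,\qquad\|\Gam_\pi-\NN_{r^2A_\pi}(\cdot-\xi+J_\pi)\|_{r,\xi}\le Cr^\kappa,\qquad\|\Gam_\pi-\Gam_{\pi'}\|_{r,\xi}\le C\eta^\kappa,\label{basic}
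\end{gather}
where $A_\pi=r^{-2}\int_\tau^t\bA_s(\xi)\,ds$.

We now recenter and rescale, by defining the \emph{profile}
\[
\Phi_\pi(y)=r^d\,\Gam(t,\xi-J_\pi+ry;\tau,\xi).
\]
Let $\XX$ be the separable Banach space of those $F\in C^m$ for which $e^{|y|/2}\sum_{j\le m}|\nabla^jF(y)|$ vanishes at infinity, normed by the supremum of this quantity. Since $H^\gamma_p\subset C^{m+\vartheta}$, for $\mu\in[3/4,2]$ we have
\begin{equation}\label{shift}
\begin{split}
\|\mu^dF(v+\mu\,\cdot)\|_\XX&\le Ce^{|v|}\|wF\|_{H^\gamma_p},\\
\|\mu^dF(v'+\mu\,\cdot)-F(v+\cdot)\|_\XX&\le Ce^{|v|+|v'|}(|v-v'|+|\mu-1|)^\vartheta\|wF\|_{H^\gamma_p}.
\end{split}
\end{equation}
We apply this with $v=-J_\pi/r$, $v'=(\xi'-\xi-J_{\pi'})/r$ and $\mu=\sqrt{t'-\tau'}/r$. Since $p$ is arbitrary, \eqref{basic} and H\"older's inequality give, for every $p$,
\begin{equation}\label{prof}
\big\|\,\|\Phi_\pi-\NN_{A_\pi}\|_\XX\big\|_p\le Cr^\kappa,\qquad\big\|\,\|\Phi_\pi-\Phi_{\pi'}\|_\XX\big\|_p\le C\eta^\kappa.
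\end{equation}
By Kolmogorov's criterion \cite[Theorem 1.4.1]{Ku}, $\Phi$ has a continuous $\XX$-valued version on $\Pi$. From now on we use this version and the corresponding version of $\Gam$. The latter has the continuity required in Definition \ref{def}, and by \eqref{flow} it has property i) of that definition.

\subsection{Pathwise estimates}

The following lemma turns moment bounds into bounds that hold for all parameters at once.

\begin{lemma}\label{kolm}
Let $F$ be a continuous real random field on $\Pi$, and let $\mathfrak m_\pi=r^{e_1}\jp{\xi}^{-e_2}$ with $e_1,e_2\ge0$. Suppose that, for every $p$, $\|F_\pi\|_p\le C_p\mathfrak m_\pi$, and $\|F_\pi-F_{\pi'}\|_p\le C_p\eta^\kappa$ whenever $\pi'$ is $\eta$-close to $\pi$. Then, for each $\delta>0$,
\[
\sup_{\pi\in\Pi}|F_\pi|\,\mathfrak m_\pi^{-1/2}\big(r/\jp{\xi}\big)^\delta
\]
has finite moments of all orders.
\end{lemma}

\begin{proof}
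The geometric mean of the two hypotheses gives $\|F_\pi-F_{\pi'}\|_p\le C\mathfrak m_\pi^{1/2}\eta^{\kappa/2}$. Consider a box around $\pi$ with sides $cr^2$ in the time variables and $cr$ in the space variables, where $c=c(d)$ is small. After rescaling, Kolmogorov's criterion bounds the $L^p$ norm of $\sup|F|$ over this box by $C\mathfrak m_\pi^{1/2}$. The set where $r\in[2^{-k-1},2^{-k}]$ and $\jp{\xi}\in[2^l,2^{l+1}]$ is covered by $C2^{(k+l)(d+2)}$ such boxes. So the $p$-th moment of the supremum in the statement is at most $C\sum_{k,l\ge0}2^{(k+l)(d+2-\delta p)}$, which is finite for large $p$.
\end{proof}

We need two measures of the distance between the profile and a Gaussian density:
\[
R^0_\pi=\|\Phi_\pi-\NN_{A_\pi}\|_\XX,\qquad R_\pi=\min_{\lambda I_d\le Q\le\Lambda I_d}\|\Phi_\pi-\NN_Q\|_\XX\le R^0_\pi.
\]
The second one admits a better estimate when the noise is flat at infinity. If Assumption \ref{A3} is not made, we set $\eps_0=0$.

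\begin{lemma}\label{flat}
There is a constant $C_0\ge1$, independent of $p$, such that for every $p$
\[
\|(R_\pi-C_0r^\kappa)^+\|_p\le Cr^{\kappa/2}\jp{\xi}^{-\kappa\eps_0/4}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\jp{\xi}^{\eps_0/2}$. By \eqref{prof} the left side is at most $Cr^\kappa$. It therefore suffices to bound it also by $C\ell^{-\kappa}$, and only when $\ell$ is larger than a constant depending on the data. In that case Assumption \ref{A3} gives $|\sigma_s(x)-\sigma_s(\xi)|+|\nu_s(x)|\le C/\ell$ for $|x-\xi|\le2\ell$.

Let $0\le\chi\le1$ be a smooth cutoff at scale $\ell$, equal to one on $B(\xi,\ell)$ and supported in $B(\xi,2\ell)$. We compare \eqref{SPDE} with the equation having coefficients
\[
\tilde\ba=\chi\ba+(1-\chi)\ba(\xi),\qquad\tilde\bb=\bb,\qquad\tilde\bc=\bc,\qquad\tilde\sigma=\sigma(\xi),\qquad\tilde\nu=0.
\]
The eigenvalues of $\tilde\bA$ lie in $[\lambda-C/\ell,\Lambda+C/\ell]$. For this pair of equations, $\mathfrak d_\rho\le C\min\{\rho^{\alpha\wedge\beta},1/\ell\}$ for all $\rho\le1$. Take $\eps=2^{-n}r$ and $\varphi=\varphi_{\eps,\xi}$. In the notation of the proof of Proposition \ref{key}, with $s=\tau$,
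\[
(S_{\tau,t}-\tilde S_{\tau,t})\varphi=\sum_{j=1}^n\tilde S_{s_j,t}\big(S_{s_{j-1},s_j}-\tilde S_{s_{j-1},s_j}\big)u_{j-1}.
\]
Proposition \ref{key} for $\tilde S$, estimate \eqref{S2} and the bound $N_{j-1}\le C$ give, after decreasing $\kappa$,
\begin{equation}\label{close}
\|(S_{\tau,t}-\tilde S_{\tau,t})\varphi\|_{r,\xi}\le C\ell^{-\kappa}.
\end{equation}

Since $\tilde\sigma$ does not depend on $x$, the noise of the second equation is removed by a translation. Precisely, by the It\^o--Wentzell formula for distributions \cite{K11}, for almost every $\omega$ the function
\[
v_s(x)=(\tilde S_{\tau,s}\varphi)(x-J_{\tau,s}(\xi))
\]
solves the equation of the same form with $\sigma=\nu=0$ and with coefficients $\tilde\bA_s,\bb_s,\bc_s$ evaluated at $x-J_{\tau,s}(\xi)$. For fixed $\omega$ this is a deterministic equation that satisfies our assumptions with constants independent of $\omega$. We apply Proposition \ref{key} to it, with one fixed value of $p$, and obtain almost surely
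\[
\|D_{r,\xi}v_t-\NN_{\tilde Q}\|_\XX\le C_0r^\kappa,\qquad\tilde Q=r^{-2}\Big(\eps^2I_d+\int_\tau^t\tilde\bA_s(\xi-J_{\tau,s}(\xi))\,ds\Big).
\]
Consequently
\[
(R_\pi-C_0r^\kappa)^+\le\|\Phi_\pi-D_{r,\xi}v_t\|_\XX+C/\ell+C\eps^2/r^2.
\]
We take $L^p$ norms, use \eqref{shift} and \eqref{close}, and let $\eps\to0$.
\end{proof}

\begin{proposition}\label{pw}
There is $\kappa\in(0,\frac12]$ and, with $\kappa_0=\kappa/48$, a number $\eps_1\in[0,\kappa_0]$, positive under Assumption \ref{A3}, with the following property. For each $\delta\in(0,\kappa_0/2]$ there is a random variable $M\ge1$, with finite moments of all orders, such that almost surely, for all $0\le s<t\le1$ and $y,y'\in\R^d$,
\begin{align}
R^0_{(s,t,y)}&\le M\jp{y}^\delta(t-s)^\kappa,\label{P0}\\
R_{(s,t,y)}&\le\big(C_0+M\jp{y}^{\delta-\eps_1}\big)(t-s)^\kappa,\label{P1}\\
|J_{s,t}(y)|&\le M\jp{y}^\delta(t-s)^{\frac12-\kappa_0},\label{P2}\\
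|J_{s,t}(y)-J_{s,t}(y')|&\le M\jp{y}^{\delta-\eps_1}(t-s)^{\frac12-\kappa_0}\min\{|y-y'|^\kappa,|y-y'|^{\kappa_0}\}.\label{P3}
\end{align}
\end{proposition}

\begin{proof}
The first three bounds follow, for small $\kappa$ and $\eps_1$, from Lemma \ref{kolm} applied to $R^0_\pi$, $(R_\pi-C_0r^\kappa)^+$ and $|J_\pi|/r$. Its hypotheses hold by \eqref{prof}, Lemma \ref{flat} and Burkholder's inequality. Here we use that $R_\pi$ is a $1$-Lipschitz function of $\Phi_\pi$ and that $|A_\pi-A_{\pi'}|\le C\eta^\kappa$.

For $|y-y'|\le1$, Burkholder's inequality and the assumptions on $\sigma$ give
\[
\|J_{s,t}(y)-J_{s,t}(y')\|_p\le C(t-s)^{1/2}|y-y'|^{(\beta\wedge1)/2}\jp{y}^{-\eps_0/2}.
\]
Take $\kappa<(\beta\wedge1)/2$. On each unit cube we apply Kolmogorov's criterion first in $y$, to bound the $C^\kappa$ seminorm of $J_{s,t}$, and then in time. Summing over the cubes with $p\delta>d$, we get
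\[
|J_{s,t}(y)-J_{s,t}(y')|\le M\jp{y}^{\delta-\eps_0/2}(t-s)^{\frac12-\kappa_0}|y-y'|^\kappa,\qquad|y-y'|\le1.
\]
For $|y-y'|>1$, we have two bounds for $(t-s)^{\kappa_0-1/2}|J_{s,t}(y)-J_{s,t}(y')|$. Adding the previous estimate along the segment from $y$ to $y'$ gives $CM\jp{y}^{\delta-\eps_0/2}|y-y'|^2$, while \eqref{P2} gives $CM\jp{y}^\delta|y-y'|^\delta$. Their geometric mean with weights $\kappa_0/4$ and $1-\kappa_0/4$ yields \eqref{P3} for $\eps_1\le\eps_0\kappa_0/8$, after enlarging $M$.
\end{proof}

\begin{lemma}\label{rep}
For $s<t$, $x\in\R^d$ and $\varphi\in L^p(\Omega,\F_s;H^\gamma_p)$, almost surely
\begin{equation}\label{repr}
S_{s,t}\varphi(x)=\int_{\R^d}\Gam(t,x;s,y)\varphi(y)\,dy.
\end{equation}
Moreover, almost surely, for all $\tau<s<t$, $x,\xi\in\R^d$ and $j\le m$,
\begin{equation}\label{CK}
\nabla^j_x\Gam(t,x;\tau,\xi)=\int_{\R^d}\nabla^j_x\Gam(t,x;s,y)\,\Gam(s,y;\tau,\xi)\,dy.
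\end{equation}
\end{lemma}

\begin{proof}
For deterministic $\varphi\in C_c^\infty$, linearity gives $S_{s,t}(\varphi*\NN_{\eps^2I_d})=\int u^\eps_{(s,t,y)}\varphi(y)\,dy$. Letting $\eps\to0$ proves \eqref{repr} in this case. The formula extends to $\F_s$-measurable simple functions with values in $C_c^\infty$, and these are dense. Both sides are continuous in $\varphi$ with values in $L^1(\Omega)$, by Lemma \ref{unit}, \eqref{point} and \eqref{basic}. This proves \eqref{repr} in general.

Together with \eqref{flow}, it gives \eqref{CK} with $j=0$, almost surely for fixed parameters. By \eqref{P0}, the first factor in \eqref{CK} grows at most like $\jp{y}^\delta$ and the second decays exponentially in $y$, locally uniformly in the parameters. Hence the integral is continuous in all the parameters and can be differentiated under the integral sign.
\end{proof}

\section{Gaussian bounds}\label{sec5}

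We now fix $\kappa,\kappa_0,\eps_1,\delta,M$ as in Proposition \ref{pw}, and an outcome $\omega$ for which $\Gam\ge0$ and \eqref{P0}--\eqref{P3} and \eqref{CK} hold.

\subsection{The noise along discrete paths}

Given $(\tau,t,\xi)\in\Pi$ and $n\in\N$, put $h=(t-\tau)/n$, $t_i=\tau+ih$ and $J_i=J_{t_i,t_{i+1}}$. A \emph{path} is a sequence $y_0=\xi,y_1,\dots,y_n$ in $\R^d$. To a path we associate, for $0\le i<n$,
\[
\zeta_i=\frac{y_{i+1}-y_i+J_i(y_i)}{\sqrt h},\qquad V=\frac1n\sum_{i}(1+|\zeta_i|),\qquad D=\sum_i\big(J_i(y_i)-J_i(\xi)\big).
\]
We write $\Phi_i$ and $R_i$ for the values of $\Phi$ and $R$ at $(t_i,t_{i+1},y_i)$. Then
\begin{equation}\label{ident}
\Gam(t_{i+1},y_{i+1};t_i,y_i)=h^{-d/2}\Phi_i(\zeta_i),\qquad y_n-\xi+J_{\tau,t}(\xi)=\sqrt h\sum_i\zeta_i-D.
\end{equation}

\begin{lemma}\label{path}
Let $\eta\in(0,1)$ and
\begin{equation}\label{h0}
h\le h_0:=\bigg(\frac{\eta}{C_0+9M^3\jp{\xi}^{3\delta-\eps_1}}\bigg)^{8/\kappa}.
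\end{equation}
Then, for every path and every $i$,
\[
|D|\le\eta Vn\sqrt h,\qquad R_i\le\eta V,\qquad\sup_{|y-y_i|\le\sqrt h}|J_i(y)-J_i(y_i)|\le\eta V\sqrt h.
\]
\end{lemma}

\begin{proof}
Let $U=1+(n\sqrt h)^{-1}\sum_i|y_{i+1}-y_i|$ and $\varrho=h^{-1/2}U$. Since $nh\le1$, we have $1+|y_i-\xi|\le\varrho$. Therefore
\[
\jp{y_i}^\delta\le\jp{\xi}^\delta\varrho^{\kappa_0},\qquad\jp{y_i}^{\delta-\eps_1}\le\jp{\xi}^{\delta-\eps_1}\varrho^{\kappa_0}.
\]
By \eqref{P2}, $U\le V+M\jp{\xi}^\delta h^{-2\kappa_0}U^{1/2}$, and so $U\le3M^2\jp{\xi}^{2\delta}h^{-4\kappa_0}V$. Set
\[
B=M\jp{\xi}^{\delta-\eps_1}h^{\kappa/4-2\kappa_0}U.
\]
Since $\kappa/4-6\kappa_0=\kappa/8$, condition \eqref{h0} gives $C_0h^\kappa+3B\le\eta V$. By \eqref{P1}, $R_i\le C_0h^\kappa+B$. By \eqref{P3}, the supremum in the statement is at most $B\sqrt h$. It remains to prove that $|D|\le3Bn\sqrt h$.

Divide the indices into consecutive blocks of length $k=\lceil h^{-1/4}\rceil\le2h^{-1/4}$, the last block being possibly shorter. Let $i^*$ be the first index of the block that contains $i$. Then $D=D_1+D_2$, where
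\[
D_1=\sum_i\big(J_i(y_i)-J_i(y_{i^*})\big),\qquad D_2=\sum_i\big(J_i(y_{i^*})-J_i(\xi)\big).
\]
We have $\sum_i|y_i-y_{i^*}|\le kn\sqrt h\,U$. By \eqref{P3}, concavity and $\kappa+\kappa_0\le1$,
\[
|D_1|\le M\jp{\xi}^{\delta-\eps_1}\varrho^{\kappa_0}h^{\frac12-\kappa_0}\,n\,(k\sqrt h\,U)^\kappa\le2Bn\sqrt h.
\]
In $D_2$ the first block contributes zero, and there are at most $n/k$ other blocks. Within each of them the spatial points are fixed, so the terms add up to a single increment of $J$ over a time interval of length at most $kh$. By \eqref{P3} and $k^{-1/2}\le h^{1/8}\le h^{\kappa/4}$,
\[
|D_2|\le\frac nk\,M\jp{\xi}^{\delta-\eps_1}(kh)^{\frac12-\kappa_0}\varrho^{\kappa_0}\le Bn\sqrt h.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec52}

Let $z=x-\xi+J_{\tau,t}(\xi)$ and $Y=|z|/\sqrt{t-\tau}$. In Steps 1 and 2, the number $\eta$ and all constants depend only on $d,\lambda,\Lambda,\lambda',\Lambda'$.

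\medskip\noindent\emph{Step 1: upper bounds.} Let $\sqrt\eta\le1/16$ and choose
\[
n=\Big\lceil\frac{16Y^2}{\Lambda^2}+\frac{t-\tau}{h_0}\Big\rceil,\qquad\theta=\frac{z}{\Lambda n\sqrt h}.
\]
Then $h\le h_0$ and $|\theta|\le1/4$. Put $\Psi_i=\Phi_i/(1+R_i/\sqrt\eta)$. This function depends on the path only through $y_i$. By the definition of $R$, for some $Q$ between $\lambda I_d$ and $\Lambda I_d$,
\[
0\le\Psi_i(\zeta)\le\NN_Q(\zeta)+\sqrt\eta\,e^{-|\zeta|/2},\qquad|\nabla^j\Psi_i(\zeta)|\le Ce^{-|\zeta|/2}.
\]
Hence the weight $\mathcal E(\zeta)=\exp(\theta\cdot\zeta+2\sqrt\eta(1+|\zeta|))$ satisfies
\begin{equation}\label{onestep}
\int\Psi_i\,\mathcal E\,d\zeta\le\exp\big(\tfrac12\Lambda|\theta|^2+C_1\sqrt\eta\big),\qquad\sup_\zeta|\nabla^j\Psi_i|\,\mathcal E\le C,
\end{equation}
where $C_1=C_1(d,\lambda,\Lambda)$. For any path with $y_n=x$, Lemma \ref{path} and \eqref{ident} give
\[
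e^{\theta\cdot z/\sqrt h}\prod_i\Big(1+\frac{R_i}{\sqrt\eta}\Big)\le\exp\Big(\sum_i\theta\cdot\zeta_i+\eta nV+\sqrt\eta\,nV\Big)\le\prod_i\mathcal E(\zeta_i).
\]
Iterating \eqref{CK}, we therefore find
\[
e^{\theta\cdot z/\sqrt h}|\nabla^j_x\Gam(t,x;\tau,\xi)|\le h^{-\frac{nd+j}2}\int\big(|\nabla^j\Psi_{n-1}|\mathcal E\big)(\zeta_{n-1})\prod_{i=0}^{n-2}(\Psi_i\mathcal E)(\zeta_i)\,dy_1\cdots dy_{n-1}.
\]
We bound the factor with index $n-1$ by its supremum. Then we integrate in $y_{n-1},\dots,y_1$, in this order, using \eqref{onestep} and the fact that $dy_{i+1}=h^{d/2}d\zeta_i$ for fixed $y_i$. Since $\theta\cdot z/\sqrt h=n\Lambda|\theta|^2=Y^2/\Lambda$, the result is
\[
|\nabla^j_x\Gam(t,x;\tau,\xi)|\le C\Big(\frac n{t-\tau}\Big)^{\frac{d+j}2}\exp\Big(-\frac{Y^2}{2\Lambda}+C_1\sqrt\eta\,n\Big).
\]
Now $n^{(d+j)/2}\le C_\eta e^{\sqrt\eta\,n}$. Take $\eta$ so small that $(C_1+1)\sqrt\eta\le1$ and $16(C_1+1)\sqrt\eta/\Lambda^2\le\frac1{2\Lambda}-\frac1{2\Lambda'}$. Then
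\begin{equation}\label{up}
|\nabla^j_x\Gam(t,x;\tau,\xi)|\le C(t-\tau)^{-j/2}e^{(t-\tau)/h_0}\,\Gamma^{\Lambda'}(t-\tau,z),\qquad j\le m.
\end{equation}

\medskip\noindent\emph{Step 2: lower bound.} Let $\omega_d$ be the volume of the unit ball, and let
\[
c_L=\tfrac12(2\pi\Lambda)^{-d/2}e^{-(L+4)^2/(2\lambda)}.
\]
Since $\lambda'<\lambda$, we can fix $L\ge1$ such that $\omega_dc_L\ge e^{-L^2/(2\lambda')}$. Decrease $\eta$ so that $\eta(L+5)\le\min\{1,c_L\}$, and take
\[
n=\Big\lceil\frac{Y^2}{L^2}+\frac{t-\tau}{h_0}\Big\rceil.
\]
Then $h\le h_0$ and $|z|\le Ln\sqrt h$.

We first find a path from $\xi$ to $x$ that follows the noise. For each $\zeta\in\R^d$ there is exactly one path with $\zeta_i=\zeta$ for all $i$, and its value $D(\zeta)$ depends continuously on $\zeta$. By Lemma \ref{path}, the map
\[
\zeta\mapsto\frac{z+D(\zeta)}{n\sqrt h}
\]
sends the closed ball of radius $L+1$ into itself. By Brouwer's theorem it has a fixed point. By \eqref{ident}, the corresponding path $(\bar y_i)$ ends at $x$.

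Now let $(y_i)$ be any path from $\xi$ to $x$ with $|y_i-\bar y_i|\le\sqrt h$ for all $i$. The third estimate of Lemma \ref{path}, applied to $(\bar y_i)$, shows that its increments satisfy
\[
|\zeta_i|\le(L+1)+2+\eta(L+2)\le L+4.
\]
The second estimate, applied to $(y_i)$, then gives $R_i\le\eta(L+5)\le c_L$. Hence $\Phi_i(\zeta_i)\ge2c_L-R_i\ge c_L$. Since $\Gam\ge0$, we may restrict the iterated identity \eqref{CK} to these paths, and we obtain
\begin{equation}\label{low}
\begin{split}
\Gam(t,x;\tau,\xi)&\ge(h^{-d/2}c_L)^n(\omega_dh^{d/2})^{n-1}\\
&\ge\frac{1}{\omega_d(t-\tau)^{d/2}}\exp\Big(-\frac{Y^2}{2\lambda'}-\frac{L^2}{2\lambda'}\Big(1+\frac{t-\tau}{h_0}\Big)\Big).
\end{split}
\end{equation}

\medskip\noindent\emph{Step 3: proof of i) and ii).} By \eqref{h0},
\[
1/h_0\le CM^{24/\kappa}\jp{\xi}^{8(3\delta-\eps_1)^+/\kappa}.
\]
The number $\delta$ in Proposition \ref{pw} can be arbitrarily small. So \eqref{up} and \eqref{low} prove i), with $\Theta=CM^{24/\kappa}$. Under Assumption \ref{A3} we have $\eps_1>0$, and the choice $\delta=\eps_1/3$ proves ii).

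\medskip\noindent\emph{Step 4: the initial condition.} We check ii) of Definition \ref{def}. In this step $h=t-\tau\to0$, $J=J_{\tau,t}$, the point $x$ stays in a bounded set, and constants may depend on $\omega$ and $\varphi$.

If $|x-y|>h^{1/4}$ and $h$ is small, \eqref{P2} gives $|J(y)|\le|x-y|/2$. By \eqref{two}, this region contributes at most
\[
Ch^{-d/2}\int_{|x-y|>h^{1/4}}\exp\Big(-\frac{|x-y|^2}{8\Lambda'h}+C|y|^2\Big)dy,
\]
which tends to zero.

If $|x-y|\le h^{1/4}$, then $J(y)-J(x)=o(\sqrt h)$ by \eqref{P3}, and $A_{(\tau,t,y)}-A_{(\tau,t,x)}=o(1)$. Put $\zeta=(x-y+J(x))/\sqrt h$. By \eqref{P0}, uniformly in this region,
\[
\Gam(t,x;\tau,y)=h^{-d/2}\big(\NN_{A_{(\tau,t,x)}}(\zeta)+o(1)e^{-|\zeta|/2}\big).
\]
Since $J(x)=o(h^{1/4})$, the integral of $\Gam$ over the region tends to one. Moreover $\varphi(y)\to\varphi(\xi)$ uniformly there, and the claim follows.

\medskip\noindent\emph{Step 5: proof of iii).} Let $n\in\N$ and $r=\sqrt{(t-\tau)/n}$. We use \eqref{basic} at time $\tau+r^2$, and then \eqref{flow} and \eqref{S1} $n-1$ times. This gives $\|\Gam(t,\cdot;\tau,\xi)\|_{r,\xi}\le C^n$. With $Y_0=|x-\xi|/\sqrt{t-\tau}$, estimate \eqref{point} yields
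\[
\|\nabla^j_x\Gam(t,x;\tau,\xi)\|_p\le(t-\tau)^{-\frac{d+j}2}\exp\big(C_2n-\sqrt n\,Y_0\big).
\]
For $n=1+\lfloor Y_0^2/(4C_2^2)\rfloor$ the exponent is at most $C_2-Y_0^2/(4C_2)$. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $E_N$ be the predictable set of those $(t,\omega)$ at which the assumptions hold with $\lambda=1/N$ and $\Lambda=K=N$. Let $T_N$ be the stopping time $\inf\{t:\int_0^t\mathbf 1_{E_N^c}\,ds>0\}\wedge T$. Almost surely, $T_N=T$ for large $N$. Outside $E_N$, replace $\ba$ by $I_d$ and the other coefficients by zero. Theorem \ref{main} provides a fundamental solution $\Gam_N$ of the modified equation.

For $N'>N$, solutions of the two modified equations with the same initial value agree up to $T_N$. Indeed, their difference solves a problem as in Theorem \ref{Lp}, with zero initial value and with free terms that vanish before $T_N$. Such a solution vanishes up to $T_N$: this follows from linearity for a stopping time with finitely many values, and then in general from \eqref{apriori} by approximation from above. Hence $\Gam_N=\Gam_{N'}$ for $t\le T_N$. These fields patch together, and the first three assertions follow.

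Under the hypotheses of \cite[Theorem 2.5]{PP}, the maps $X_{\tau,t}=X_{0,t}\circ X_{0,\tau}^{-1}$ are bi-Lipschitz, with a random constant independent of $\tau$ and $t$ \cite[Proposition 3.2]{PP}. Thus $|X^{-1}_{\tau,t}(x)-\xi|$ is comparable to $|x-X_{\tau,t}(\xi)|$. It remains to show that
\[
F_\pi=\frac{|X_{\tau,t}(\xi)-\xi+J_\pi|}{r}=\frac1r\Big|\int_\tau^t\big(\sigma^k_s(X_{\tau,s}(\xi))-\sigma^k_s(\xi)\big)dW^k_s\Big|,\qquad r=\sqrt{t-\tau},
\]
is almost surely bounded. After localizing as above, we may assume that $\sigma$ is bounded and $|\nabla\sigma_s(x)|\le N\jp{x}^{-\eps_0}$. Burkholder's inequality then gives $\|F_\pi\|_p\le Cr\jp{\xi}^{-\eps_0}$. The usual estimates for SDEs with bounded Lipschitz coefficients give $\|F_\pi-F_{\pi'}\|_p\le C\eta^{1/2}$ for $\eta$-close parameters. Lemma \ref{kolm} concludes the proof. \qed

\subsection{Proof of Proposition \ref{sharp}}\label{sec54}

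\emph{Proof of i).} Let $\psi\in C_c^\infty(-2,2)$ with $\psi(x)=x$ on $[-1,1]$, and let $\mathrm r_n(t)=\operatorname{sgn}\sin(2^n\pi t)$. Define
\[
\sigma_t(x)=\sum_{n\ge1}\mathrm r_n(t)\psi(x-4n),\qquad\ba=1+\sigma^2,\qquad\bb=\tfrac12\sigma\p_x\sigma.
\]
Each $B^n_t=\int_0^t\mathrm r_n\,dW$ is a Wiener process. For $\rho\in(0,1)$, let $\mathcal U$ be the set of continuous paths $f$ with $f_0=0$ such that
\[
\min_{[0,T]}e^{f}>\rho,\qquad\int_0^Te^{2f_s}\,ds<\rho^2/2.
\]
This set is open. It is not empty, because $T=1/4$ and a path may drop quickly to a level just above $\log\rho$. Thus $P(W\in\mathcal U)>0$.

Since $\int_0^t\mathrm r_n\,ds\to0$, the Gaussian pair $(W,B^n)$ converges in law to a pair of independent Wiener processes. The marginal laws do not depend on $n$, so we may approximate indicators in $L^1$ by bounded continuous functions. This gives $P(\Omega_0\cap\{B^n\in\mathcal U\})\to P(\Omega_0)P(W\in\mathcal U)$ for every event $\Omega_0$ determined by $W$. Taking $\Omega_0=\{B^n\notin\mathcal U\text{ for all }n\}$, we see that almost surely some $B^n$ belongs to $\mathcal U$.

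Let $u\ge0$ be the solution with initial value $\varphi(\cdot-4n)$, where $\varphi$ is smooth and $\mathbf 1_{[-\rho,\rho]}\le\varphi\le\mathbf 1_{[-2\rho,2\rho]}$. By the It\^o--Wentzell formula \cite[Theorem 3.3.1]{Ku}, on the event $\{B^n\in\mathcal U\}$ the function $v_t(y)=u_t(4n+ye^{-B^n_t})$ satisfies
\[
\p_tv=\tfrac12e^{2B^n_t}\p_{yy}v\qquad\text{on }[0,T]\times[-\rho,\rho].
\]
The function $1-\rho^{-2}\big(y^2+\int_0^te^{2B^n_s}ds\big)$ solves the same equation and lies below $v$ on the parabolic boundary. The maximum principle gives $u_T(4n)\ge1/2$. By \eqref{repr}, $\sup_\xi\Gam(T,4n;0,\xi)\ge1/(8\rho)$ on this event. Letting $\rho\to0$ along a sequence proves i).

\medskip\noindent\emph{Proof of ii).} For large $N\in\N$, let $O$ solve $dO_t=-\frac12N^2O_t\,dt+N\,dW_t$ with $O_0=0$. Take $\bb=0$ and
\[
\sigma(x)=N^{-\beta}\sin Nx,\qquad\ba_t(x)=1+N^{-\alpha}\operatorname{sgn}(O_t)\sin Nx.
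\]
The required inequalities hold with constants independent of $N$. Let $u$ be the solution with $u_0(x)=x$, given by Lemma \ref{unit} with $q=-1$. It is smooth in $x$, and by uniqueness $u_t(x)-x$ has period $2\pi/N$. Truncating the initial value and using Lemma \ref{unit} and \eqref{mom}, we extend \eqref{repr} to the initial values $x$ and $1$. Thus
\[
u_T(x)-x=\int\Gam(T,x;0,\xi)(\xi-x)\,d\xi,\qquad u_T''(x)=\int\p_{xx}\Gam(T,x;0,\xi)\,\xi\,d\xi.
\]
Let a bar denote the average over $[0,2\pi]$, and note that $|J_{0,T}|\le|W_T|$. If \eqref{der} or \eqref{mom} held uniformly for $j=0$, then $\overline{|u_T-x|}$ would be bounded in probability as $N\to\infty$. For $j=2$ the same would be true of $\overline{|u_T''|}$. We show that these conclusions fail.

The derivative $v=u'$ solves $dv=\frac12(\ba v')'dt+(\sigma v)'dW$ with $v_0=1$. Write $v=1+V+q$, where $V=N^{-\beta}O_t\cos Nx$. Since $dV=\frac12V''dt+\sigma'dW$, we have
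\[
dq=\tfrac12\big(\ba q'+(\ba-1)V'\big)'dt+\big(\sigma(V+q)\big)'dW,\qquad q_0=0.
\]
The function $q$ has period $2\pi/N$ and mean zero, so $N^2\overline{q^2}\le\overline{(q')^2}$. Also $EO_t^2\le1$. For large $N$, It\^o's formula gives
\begin{align*}
\frac d{dt}E\,\overline{q^2}&=E\Big[-\overline{\ba(q')^2}-\overline{(\ba-1)V'q'}+\overline{\big((\sigma(V+q))'\big)^2}\Big]\\
&\le-\tfrac14N^2E\,\overline{q^2}+CN^{2-2\beta-2(\alpha\wedge\beta)}.
\end{align*}
Hence $E\,\overline{q_t^2}\le CN^{-2\beta-2(\alpha\wedge\beta)}$, and
\begin{equation}\label{mode}
\overline{v_t\cos Nx}=N^{-\beta}\big(\tfrac12O_t+o(1)\big)\qquad\text{in }L^2(\Omega),\text{ uniformly in }t.
\end{equation}
It follows that $\overline{u_T''\sin Nx}=-N^{1-\beta}(\frac12O_T+o(1))$. This is not bounded in probability, because $O_T$ converges in law to a standard normal variable. This settles the case $j=2$.

Next, we average the equation for $u$ and integrate by parts:
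\[
\overline{u_T-x}=-\tfrac12N^{1-\alpha}\int_0^T\operatorname{sgn}(O_t)\,\overline{v_t\cos Nx}\,dt+\int_0^T\overline{\sigma v_t}\,dW_t.
\]
The stochastic integral is bounded in $L^2(\Omega)$. By the ergodic theorem, $\int_0^T|O_t|\,dt\to T\sqrt{2/\pi}$ in probability. If $\alpha+\beta<1$, then \eqref{mode} gives
\[
N^{\alpha+\beta-1}\,\overline{u_T-x}\longrightarrow-\frac T4\sqrt{\frac2\pi}\qquad\text{in probability}.
\]
So $\overline{|u_T-x|}\to\infty$ in probability, which settles the case $j=0$. \qed

\end{document}
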